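\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Lop}{\mathbf L}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\gap}{\operatorname{gap}}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{subsection}

\title[Optimal discretization for the Klein-Gordon equation]
{Optimal discretization in the Liouville phenomenon for the Klein-Gordon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hedenmalm found the sharp growth rates under which a solution of $u''_{xy}+u=0$ in a spacelike quarter-plane must vanish if it vanishes on one boundary ray. He left open how sparse the set of horizontal lines carrying the growth bound may be. We answer this question. Let the growth in $x$ be $\exp(\theta x^q)$. For $q>1$, every unbounded set of lines gives the sharp constant. For $\frac12\le q<1$, the sharp constant survives if and only if the set is not porous at infinity, and every unbounded set retains an explicit part of it. More generally, we characterize the critical value of $\theta$ for an arbitrary majorant in the second variable.
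\end{abstract}

\maketitle

\section*{Overview of the paper}

The results on sets of lines are stated in Subsection 1.3, and those on arbitrary majorants in Subsection 1.4. Section 2 turns the problem for $\frac12\le q<1$ into a question about subharmonic minorants. Sections 3, 4 and 5 deal with $\frac12<q<1$, $q>1$ and $q=\frac12$, respectively. In Sections 3 and 5 the uniqueness proof comes first and the counterexamples follow.

\section{Introduction}

\subsection{The uniqueness problem and earlier work}
By a \emph{unilateral solution} we mean a continuous complex-valued function $u$ on $\R_{\ge0}\times\R_{\le0}$ which solves $u''_{xy}+u=0$ distributionally in the interior and has $u(0,y)=0$ for $y\le0$. Let $\Y\subset\R_{\le0}$ be unbounded, and let $\theta_1,\theta_2>0$. For $q>\frac12$ we put
\[
q''=\frac q{2q-1},\qquad \kappa=(q\theta_1)^{1/q}(q''\theta_2)^{1/q''},
\]
and consider the bound
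\begin{equation}\label{eq:power}
|u(x,y)|\le C\exp\big(\theta_1x^q+\theta_2|y|^{q''}\big),\qquad x\ge0,\ y\in\Y.
\end{equation}
For $q=\frac12$ it is replaced by
\begin{equation}\label{eq:critical}
|u(x,y)|\le C\exp\big(\theta_1\sqrt x+\exp(\theta_2\sqrt{|y|})\big),\qquad x\ge0,\ y\in\Y.
\end{equation}
We say that \emph{uniqueness holds} if $u=0$ is the only unilateral solution that satisfies the given bound for some constant $C$.

Hedenmalm \cite[\S\S1.7--1.8]{H} proved that for $\Y=\R_{\le0}$, uniqueness holds exactly when
\begin{equation}\label{eq:full}
\theta_1\theta_2<2\pi\quad(q=\tfrac12),\qquad
\kappa<\sin^2\frac{\pi}{2q''}\quad(\tfrac12<q<1),\qquad
\kappa<1\quad(q\ge1).
\end{equation}
Here $\sin(\pi/(2q''))=\sin(\pi/(2q))$. Uniqueness for $q=1$ is credited there to Bakan. An earlier uniqueness theorem, for tempered solutions, is due to Ullrich \cite{U}.

As for smaller sets, it is shown in \cite{H} that any unbounded $\Y$ will do when $q=1$. The same is true for $0<q<\frac12$, where no bound in $y$ is needed. For $\frac12<q<1$, the set is required to be an ``asymptotic $q$-covering'', which means that its spacing near $y$ is $O(|y|^{1-q''/2})$. For $q=\frac12$, a remark proposes the spacing $\exp(-\frac12\theta_2\sqrt{|y|})$. For $q>1$, the whole quarter-plane is used. The optimality of these conditions is left as a problem in \cite[\S1.1]{H}.

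Analogous questions have recently been studied for a function and its Fourier transform. Lysen \cite{L} proves Hardy's and Morgan's theorems with the decay imposed on discrete sets, and Neyt \cite{N} obtains uncertainty thresholds for general weights. We do not use these results.

\subsection{Porous sets}
The right condition turns out to be the same for all $\frac12\le q<1$.

\begin{defn}
Let $\gap(R)$ be the supremum of the lengths of the intervals in $[-R,0]$ that do not meet $\Y$. We call $\Y$ \emph{porous} (at infinity) if
\[
\liminf_{R\to+\infty}\frac{\gap(R)}R>0.
\]
\end{defn}

Geometric progressions are porous. Asymptotic $q$-coverings are not, and neither are the sets $\{-e^{\sqrt n}:n\ge1\}$ and $\bigcup_{n\ge1}[-ne^{n^2},-e^{n^2}]$, which have much larger gaps.

\subsection{Liouville-type theorems for an arbitrary set of lines}

\begin{thm}\label{thm:skew}
Let $\frac12<q<1$ and let $\Y$ be unbounded. There is a number $\kappa_q(\Y)$ such that uniqueness holds under \eqref{eq:power} if $\kappa<\kappa_q(\Y)$, and fails if $\kappa>\kappa_q(\Y)$. It satisfies
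\[
\sin^2\frac{\pi}{4q''}\le\kappa_q(\Y)\le\sin^2\frac{\pi}{2q''},
\]
with equality on the right if and only if $\Y$ is not porous.
\end{thm}

The proof is in Section 3. In particular, every unbounded set retains at least a quarter of the threshold in \eqref{eq:full}. In the superlinear regime nothing is lost.

\begin{thm}\label{thm:super}
Let $q>1$ and let $\Y$ be unbounded. Then uniqueness holds under \eqref{eq:power} if and only if $\kappa<1$.
\end{thm}

The proof is in Section 4. For $q=\frac12$, a first-order differential inequality gives the threshold of every set.

\begin{defn}
Let $a:\R_{\ge0}\to\R_{\ge0}$ be nondecreasing and let $\gamma>0$. A \emph{$\gamma$-barrier} for $a$ is a locally absolutely continuous function $h$ on $\R_{\ge0}$ with
\[
h\ge a,\qquad h'\le2\gamma\sqrt{h-a}\quad\text{almost everywhere}.
\]
Let $\gamma[a]\in[0,+\infty]$ be the infimum of those $\gamma$ for which a $\gamma$-barrier exists. We write $\gamma(\Y)=\gamma[a_\Y]$, where
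\[
a_\Y(L)=\sup\{|y|:\ y\in\Y\cup\{0\},\ |y|\le L^2\}.
\]
\end{defn}

\begin{thm}\label{thm:crit}
Let $\Y$ be unbounded. Uniqueness holds under \eqref{eq:critical} if $\theta_1\theta_2<\pi\gamma(\Y)$, and fails if $\theta_1\theta_2>\pi\gamma(\Y)$. Moreover:

{\rm(a)} $1\le\gamma(\Y)\le2$, and $\gamma(\Y)=2$ if and only if $\Y$ is not porous.

{\rm(b)} If $\Y=\{-t_n\}$, where $t_n$ increases strictly to $+\infty$ and $t_{n+1}/t_n\to\lambda\in[1,+\infty]$, then
\[
\gamma(\Y)=1+\lambda^{-1/2}.
\]
\end{thm}

Thus the critical value of $\theta_1\theta_2$ is $2\pi$ for the lines $y=-n$, it is $3\pi/2$ for $y=-4^n$, and it is $\pi$ for $y=-n!$. Sets of the last kind also show that the lower bound in Theorem \ref{thm:skew} is asymptotically exact.

\begin{prop}\label{prop:limit}
If $\gamma(\Y)=1$, then $\kappa_q(\Y)/\sin^2\frac{\pi}{4q''}\to1$ as $q\downarrow\frac12$.
\end{prop}

Both results are proved in Section 5. The table summarizes the situation.

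\begin{center}\small
\begin{tabular}{lll}
\hline
Range of $q$&Sets with the threshold \eqref{eq:full}&Valid for every unbounded set\\
\hline
$q=\frac12$&the nonporous ones&$\theta_1\theta_2<\pi$\\
$\frac12<q<1$&the nonporous ones&$\kappa<\sin^2(\pi/(4q''))$\\
$q=1$ (see \cite{H})&all unbounded ones&$\kappa<1$\\
$q>1$&all unbounded ones&$\kappa<1$\\
\hline
\end{tabular}
\end{center}

\subsection{Arbitrary growth majorants}
A \emph{majorant} is a function $\Lambda:\R_{\ge0}\to[0,+\infty]$ with $\Lambda(0)=0$ which is finite on an unbounded set. No regularity is assumed. Following \cite[\S1.5]{H}, we consider the bound
\begin{equation}\label{eq:general}
|u(x,-t)|\le C\exp\big(\theta x^q+\Lambda(t)\big),\qquad x,t\ge0.
\end{equation}
Let $\Theta_q(\Lambda)\in[0,+\infty]$ be the infimum of those $\theta>0$ for which uniqueness fails. A set of lines is encoded by giving $\Lambda$ the value $+\infty$ at the other positive levels. The normalization $\Lambda(0)=0$ does not affect $\Theta_q(\Lambda)$; see Subsection 2.1.

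For $q<\frac12$ we have $\Theta_q(\Lambda)=+\infty$ by \cite{H}. For $q\ge1$, put $\ell=\liminf_{t\to+\infty}\Lambda(t)/t^{q''}$. If $\theta_2>\ell$, then $\Lambda(t)\le\theta_2t^{q''}$ on an unbounded set. If $\theta_2<\ell$, then $\Lambda(t)\ge\theta_2t^{q''}-C$ everywhere. So Theorem \ref{thm:super} and its counterpart for $q=1$ give
\[
\Theta_q(\Lambda)=q^{-1}(q''\ell)^{-q/q''},\qquad q\ge1.
\]
For $\frac12\le q<1$ we may suppose that $\Lambda$ is \emph{superlinear}, that is, $\Lambda(t)/t\to+\infty$. Otherwise the case $q=1$ already gives $\Theta_q(\Lambda)=+\infty$. The function
\[
\Lambda^*(s)=\sup_{t\ge0}\big(st-\Lambda(t)\big),\qquad s>0,
\]
is then finite, convex, nonnegative and nondecreasing.

\begin{thm}\label{thm:half}
If $\Lambda$ is a superlinear majorant and $a(L)=\sup\{t:\Lambda(t)\le e^L\}$, then $\Theta_{1/2}(\Lambda)=\pi\gamma[a]$.
\end{thm}

\begin{thm}\label{thm:disc}
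Let $\frac12<q<1$, put $p=q/(1-q)$, and let $\Lambda$ be a superlinear majorant. Then $\Theta_q(\Lambda)=q^{-1}(pD_0)^{1-q}$, where $D_0$ is the infimum of those $D>0$ for which
\begin{equation}\label{eq:disc}
\sup_g\int_0^{2\pi}\Big(\Lambda^*\Big(\re\frac1{g(e^{i\phi})}\Big)-\frac{D}{(\re g(e^{i\phi}))^p}\Big)\,d\phi<+\infty.
\end{equation}
Here $g$ runs over the functions holomorphic near the closed unit disk with $\re g>0$ and $g(0)=1$.
\end{thm}

These are proved in Section 5 and Subsection 2.3, respectively.

\subsection{Methods and further questions}
From \cite{H} we take the evolution law for the Laplace transform, the construction of solutions by a Bromwich integral, and the model functions $w^p$ and $w\log^2w$. Our counterexamples deform these functions to fit the set $\Y$. For $q=\frac12$, the use of a domain whose opening tends slowly to $\pi$ also comes from \cite{H}. We replace the Ahlfors--Warschawski estimate used there by an explicit harmonic majorant. Related Phragm\'en--Lindel\"of arguments occur in the study of cyclic singular inner functions \cite{BEH}.

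Deciding the nontriviality of a weighted class of holomorphic functions by envelopes and Jensen measures is an established method; see Koosis \cite{K}, Khabibullin \cite{Kh} and \cite[\S9.1]{KRK}. Theorem \ref{thm:disc} is an application of that method.

Two matters are not settled here. For porous sets and $\frac12\le q<1$, we do not decide uniqueness exactly at the threshold. For nonporous sets it fails there, by \eqref{eq:full}. Also, for porous sets and $\frac12<q<1$, we have the exact variational expression of Theorem \ref{thm:disc}, but no closed formula.

\section{The Laplace transform and subharmonic minorants}

Throughout, $\HH$ is the open right half-plane, $\Lop$ is the Laplace transform, $T=\{|y|:y\in\Y\}$, and $f(x)=u(x,0)$. The constant $C$ may change from line to line.

\subsection{Riemann's solution}
Every unilateral solution is given by Riemann's formula (see \cite[\S7.1]{H}):
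\begin{equation}\label{eq:riemann}
u(x,-t)=f(x)+\int_0^xK(x-s,t)f(s)\,ds,\qquad K(x,t)=\sum_{j\ge0}\frac{x^jt^{j+1}}{j!(j+1)!}.
\end{equation}
For $x,t\ge0$ we have $0\le K(x,t)\le te^{2\sqrt{xt}}$. We also have $|K(x,-t)|\le t$, because the Bessel function $J_1$ satisfies $|J_1(r)|\le r/2$. Termwise integration gives $\Lop[K(\cdot,t)](\zeta)=e^{t/\zeta}-1$ for real $t$. Hence, if $f$ has subexponential growth,
\begin{equation}\label{eq:evol}
\Lop[u(\cdot,-t)](\zeta)=e^{t/\zeta}\,\Lop[f](\zeta),\qquad\zeta\in\HH.
\end{equation}
The same formula for $\Lop[K]$ shows that the Volterra operators in \eqref{eq:riemann} for $t$ and $-t$ are mutually inverse. Therefore
\begin{equation}\label{eq:back}
|f(x)|\le|u(x,-t)|+t\int_0^x|u(s,-t)|\,ds.
\end{equation}
So a bound $O(\exp(\theta x^q))$ on one horizontal line gives $f(x)=O(\exp(\theta'x^q))$ for all $\theta'>\theta$. This justifies the normalization $\Lambda(0)=0$.

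\subsection{From solutions to minorants and back}
Let $\frac12\le q<1$, and let $\Lambda$ be a superlinear majorant. We put
\[
p=\frac q{1-q},\qquad D=D(\theta)=\frac{(q\theta)^{p+1}}p.
\]
Then $\theta x^q\le\sigma x+D\sigma^{-p}$ for $x,\sigma>0$, with equality when $\sigma=q\theta x^{q-1}$. On $\HH$ we define the continuous function
\[
\Psi_D(\zeta)=D(\re\zeta)^{-p}-\Lambda^*(\re(1/\zeta)).
\]
In the coordinates $w=1/\zeta=e^{L+i\phi}$, $|\phi|<\pi/2$, it reads
\begin{equation}\label{eq:polar}
\Psi_D=D|w|^p\cos^{-p}\phi-\Lambda^*(|w|\cos\phi).
\end{equation}

We use the following case of the H\"ormander--Bombieri existence theorem \cite[\S4.4]{Ho}. If $v\not\equiv-\infty$ is subharmonic in $\HH$, then there is a holomorphic $F\not\equiv0$ in $\HH$ such that $|F|^2e^{-2v}(1+|\zeta|^2)^{-3}$ is area integrable.

\begin{prop}\label{prop:dict}
For $\theta>0$ and $D=D(\theta)$, consider the following statements.

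$(A_\theta)$ Some nontrivial unilateral solution satisfies \eqref{eq:general}.

$(B_\theta)$ Some holomorphic $F\not\equiv0$ in $\HH$ satisfies $\log|F|\le\Psi_D+C$.

$(C_\theta)$ Some subharmonic $v\not\equiv-\infty$ in $\HH$ satisfies $v\le\Psi_D$.

\noindent Then $(B_\theta)$ implies $(A_\theta)$ and $(C_\theta)$. Each of $(A_\theta)$ and $(C_\theta)$ implies $(B_{\theta'})$ for all $\theta'>\theta$.
\end{prop}

In $(B_\theta)$ we can arrange that $C=0$ by multiplying $F$ by a constant.

\begin{proof}
Assume $(B_\theta)$. Then $(C_\theta)$ is clear. Put
\[
u(x,-t)=\frac1{2\pi i}\int_{\re\zeta=\sigma}e^{x\zeta+t/\zeta}\frac{F(\zeta)}{(1+\zeta)^3}\,d\zeta.
\]
Since $F$ is bounded in each half-plane $\re\zeta\ge\sigma>0$, the integral does not depend on $\sigma$. Differentiation under the integral sign gives the equation. Letting $\sigma\to+\infty$ shows that the integral vanishes for $x\le0$, so $u\not\equiv0$ in the quarter-plane by Fourier uniqueness. Finally, $|u(x,-t)|\le C\exp(\sigma x+D\sigma^{-p}+\Lambda(t))$ uniformly in $\sigma$, and the choice $\sigma=q\theta x^{q-1}$ gives \eqref{eq:general}.

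Assume $(A_\theta)$, and put $F=\Lop[f]\not\equiv0$ and $\sigma=\re\zeta$. By \eqref{eq:evol},
\[
|F(\zeta)|\,e^{t\re(1/\zeta)-\Lambda(t)}\le C\int_0^\infty e^{\theta x^q-\sigma x}dx\le Ce^{D(\theta')\sigma^{-p}}\int_0^\infty e^{-(\theta'-\theta)x^q}dx.
\]
Taking the supremum over $t$ gives $(B_{\theta'})$.

Assume $(C_\theta)$, and take $F$ from the existence theorem. Let $\eta>0$ be small and put $\lambda=(1-\eta)(1+\eta)^{-2}$. If $|\zeta'-\zeta|\le\eta\sigma$, then $\re\zeta'\ge(1-\eta)\sigma$ and $\re(1/\zeta')\ge\lambda\re(1/\zeta)$. The sub-mean value inequality for $|F|^2$ on this disk gives
\[
\log|F(\zeta)|\le C+3\log(1+|\zeta|)+\log\frac1\sigma+\frac{D}{(1-\eta)^p\sigma^p}-\Lambda^*(\lambda\re(1/\zeta)).
\]
As $\log(1/\sigma)\le\eta\sigma^{-p}+C_\eta$, the function $F(\lambda\zeta)(1+\zeta)^{-3}$ meets $(B_{\theta'})$ once $\eta$ is small enough.
\end{proof}

\subsection{Analytic disks}
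We need the theorem of Poletsky \cite{P} and Bu and Schachermayer \cite{BS}. Let $\Psi$ be continuous on $\HH$. Let $v(\zeta)$ be the infimum of the means of $\Psi\circ g$ over the unit circle, where $g$ is holomorphic near the closed unit disk, takes values in $\HH$, and has $g(0)=\zeta$. Then $v\le\Psi$, and $v$ is subharmonic or identically $-\infty$.

\begin{proof}[Proof of Theorem \ref{thm:disc}]
If \eqref{eq:disc} holds for $D=D(\theta)$, the envelope $v$ of $\Psi_D$ has $v(1)>-\infty$. Hence $(C_\theta)$ holds.

Conversely, assume $(B_\theta)$. After dividing $F$ by a power of $(\zeta-1)/(\zeta+1)$ and increasing $C$, we may assume that $F(1)\ne0$. Since $\log|F\circ g|$ is subharmonic, the mean of $\Psi_D\circ g$ is at least $\log|F(1)|-C$ whenever $g(0)=1$. This is \eqref{eq:disc}. Proposition \ref{prop:dict} now gives $D(\Theta_q(\Lambda))=D_0$.
\end{proof}

\subsection{The two alternatives for the gaps}

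\begin{lem}\label{lem:gaps}
{\rm(a)} If $\Y$ is not porous, there are $r_n\to+\infty$ and $\epsilon_n\to0$ such that $T/r_n$ meets every interval of length $\epsilon_n$ in $[0,1/\epsilon_n]$.

{\rm(b)} If $\Y$ is porous, there are $0<d<\frac12$ and positive numbers $m_0,m_1,\dots$ with $2\le m_{j+1}/m_j\le C$, such that $|\log(t/m_j)|\ge d$ for all $j$ and all positive $t\in T$.
\end{lem}

\begin{proof}
(a) Choose $R_n\to+\infty$ and $\epsilon_n\to0$ with $\gap(R_n)<\epsilon_n^2R_n$ and $\epsilon_n^2R_n\ge1$. Put $r_n=\epsilon_nR_n$.

(b) Suppose that $\gap(R)>\epsilon R$ for $R\ge R_0$, where $0<\epsilon<1$. Put $R_j=R_0(4/\epsilon)^j$. Let $m_j$ be the midpoint of an interval of length $\epsilon R_j$ in $[0,R_j]\setminus T$. Then $\epsilon R_j/2\le m_j\le R_j$, and $d=\log(1+\epsilon/2)$ works.
\end{proof}

\section{The skewed growth case $\frac12<q<1$}

Here $p>1$ and $1/p+1/q''=1$. We take $\Lambda(t)=\theta_2t^{q''}$ on $T\cup\{0\}$, and $\Lambda=+\infty$ elsewhere. With $D=D(\theta_1)$ and $E=(q''\theta_2)^{1-p}/p$, we have
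\begin{equation}\label{eq:DE}
\sup_{\tau\ge0}(\tau s-\theta_2\tau^{q''})=Es^p,\qquad\kappa^p=D/E.
\end{equation}
If $v\le\Psi_D$ is subharmonic and $\lambda>0$, then $\lambda v(\lambda\zeta)$ is a subharmonic minorant for the parameters $(\lambda^{1-p}D,\lambda\theta_2)$. These have the same set $\Y$ and the same $\kappa$. By Proposition \ref{prop:dict}, the value of $\kappa$ at $\theta_1=\Theta_q(\Lambda)$ is therefore independent of $\theta_2$. We call it $\kappa_q(\Y)$. Its upper bound in Theorem \ref{thm:skew} follows from \eqref{eq:full}.

\subsection{An integral inequality}
Fix $b$ with $1/p<b<1$, and put $c=\cos(\pi b/2)$ and $z(\eta)=(1+i\eta)^b$. For $\eta\ge0$,
\begin{equation}\label{eq:z}
\re z\ge\max\{1,c\eta^b\},\qquad\re(1/z)\ge c^2/\re z.
\end{equation}
These follow from $0\le\arg z<\pi b/2$ and from $\cos b\phi\ge\cos^b\phi$, which expresses the concavity of $\log\cos$. In particular,
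\[
I=\int_0^\infty(\re z)^{-p}\,d\eta<+\infty.
\]

\begin{lem}\label{lem:int}
Let $F\not\equiv0$ be holomorphic in $\HH$ with $\log|F|\le\Psi_D$. Suppose that $R_n\to+\infty$, and that $\chi$ is a nonnegative continuous function with $\liminf_nR_n^{-p}\Lambda^*(R_ns)\ge\chi(s)$ for all $s>0$. Then
\[
\int_0^\infty\chi(\re(1/z))\,d\eta\le DI.
\]
\end{lem}

\begin{proof}
By \eqref{eq:z}, the function $G(\xi)=F(\xi^b)$ is bounded in each half-plane $\re\xi\ge\sigma>0$. Fix $\xi_0>0$ with $G(\xi_0)\ne0$. Put $\sigma=R_n^{-1/b}$, so that $G(\sigma+i\sigma\eta)=F(z(\eta)/R_n)$. For large $n$, the Poisson inequality in $\re\xi>\sigma$ gives
\[
\frac{\log|G(\xi_0)|}{\sigma R_n^p}\le\frac2\pi\int_0^\infty\Big(\frac D{(\re z)^p}-\frac{\Lambda^*(R_n\re(1/z))}{R_n^p}\Big)\frac{(\xi_0-\sigma)\,d\eta}{(\xi_0-\sigma)^2+\sigma^2\eta^2}.
\]
The left side tends to $0$, since $p>1/b$. The kernel on the right tends boundedly to $1/\xi_0$. We apply dominated convergence to the first term and Fatou's lemma to the second.
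\end{proof}

For use with this lemma, note that
\begin{equation}\label{eq:scale}
R^{-p}\Lambda^*(Rs)=\sup\{\tau s-\theta_2\tau^{q''}:\ R^{p-1}\tau\in T\cup\{0\}\}.
\end{equation}

\subsection{Uniqueness}

\begin{proof}[Proof of the lower bounds in Theorem \ref{thm:skew}]
By Proposition \ref{prop:dict}, it is enough to bound $\kappa$ from below when there is an $F$ as in Lemma \ref{lem:int}.

Suppose first that $\Y$ is not porous. Take $R_n^{p-1}=r_n$ from Lemma \ref{lem:gaps}(a). By \eqref{eq:scale} and \eqref{eq:DE}, we may use $\chi(s)=Es^p$. Then \eqref{eq:z} gives $Ec^{2p}I\le DI$, that is, $\kappa\ge c^2$. Letting $b\downarrow1/p$, we get
\[
\kappa\ge\cos^2\frac\pi{2p}=\sin^2\frac\pi{2q''}.
\]

Now let $\Y$ be any unbounded set, and choose $t_n\in T$ with $t_n\to+\infty$. Given $\tau>0$, we take $R_n^{p-1}=t_n/\tau$ and $\chi(s)=(\tau s-\theta_2\tau^{q''})_+$. Put
\[
Y=c^{-1/b},\qquad J=\int_0^Y\re(1/z)\,d\eta.
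\]
The lemma gives $\tau J-\theta_2\tau^{q''}Y\le DI$. Maximizing over $\tau$ gives $YE(J/Y)^p\le DI$, so
\begin{equation}\label{eq:kJ}
\kappa\ge\frac JY\Big(\frac YI\Big)^{1/p}.
\end{equation}
We choose $b=1-\delta$ with $\delta=1/(2q'')<\frac12$. Then $1/p=1-2\delta$ and $c=\sin(\pi\delta/2)$. By \eqref{eq:z},
\[
I\le Y+\int_Y^\infty(\eta/Y)^{-bp}d\eta=\frac{bp}{bp-1}\,Y=\frac b\delta\,Y.
\]
As $\delta<b$, it follows that $(Y/I)^{1/p}\ge\delta/b$. Next,
\[
\arctan Y\ge\frac\pi2-\frac1Y\ge\frac\pi2-c\ge\frac{\pi b}2.
\]
Evaluating $J$ and using the concavity of the sine, we find that
\[
\frac JY=\frac{\im(1+iY)^\delta}{\delta Y}\ge\frac{Y^{-b}}\delta\sin\frac{\pi b\delta}2\ge\frac{bc^2}\delta.
\]
Now \eqref{eq:kJ} gives $\kappa\ge c^2=\sin^2(\pi/(4q''))$.
\end{proof}

\subsection{A strict trigonometric inequality}
Put $\phi_0=\pi/(2p)$ and
\[
P(\phi)=E\cos^{2p}\phi_0\cos^{-p}\phi-E\cos^p\phi+\alpha\cos p\phi,\qquad|\phi|<\pi/2.
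\]
Then $P(\phi_0)=0$, and we choose the constant $\alpha$ so that $P'(\phi_0)=0$. The inequality $P\ge0$ is in \cite[\S6.2]{H}, and is akin to that of Pichorides \cite{Pi}. We need to know all cases of equality.

\begin{lem}\label{lem:trig}
We have $P(\phi)>0$ unless $\phi=\pm\phi_0$.
\end{lem}

\begin{proof}
The function $P$ is even, and
\[
\mu:=P''+p^2P=\frac{Ep}{\cos^2\phi}\Big((p+1)\cos^{2p}\phi_0\cos^{-p}\phi-(p-1)\cos^p\phi\Big).
\]
The expression in parentheses increases strictly on $[0,\pi/2)$ and is positive at $\phi_0$. So $\mu$ is positive and strictly increasing on $[\phi_0,\pi/2)$. For $\phi>\phi_0$, an integration by parts against $1-\cos ps$ then shows that
\[
P(\phi)=\frac1p\int_0^{\phi-\phi_0}\mu(\phi-s)\sin ps\,ds>0.
\]
Next, $W=P'\cos p\phi+pP\sin p\phi$ vanishes at $0$ and at $\phi_0$, and $W'=\mu\cos p\phi$. Thus $W'$ is first negative and then positive on $(0,\phi_0)$, and $W<0$ there. Hence $P/\cos p\phi$, whose derivative is $W/\cos^2p\phi$, decreases strictly on $[0,\phi_0)$. Its limit at $\phi_0$ is $0$, so it is positive.
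\end{proof}

\subsection{Counterexamples for porous sets}
The function $\exp(-\alpha w^p)$ meets the critical bound with no room to spare only on the rays $\phi=\pm\phi_0$. Each gap of $\Y$ creates room on a segment of these rays. We use a holomorphic perturbation to spread that room along both rays.

\begin{proof}[End of the proof of Theorem \ref{thm:skew}]
Let $\Y$ be porous, and write $\Lambda^*(s)=(E-\Delta(s))s^p$, so that $\Delta\ge0$. The function $\tau-\theta_2\tau^{q''}$ attains its maximum $E$ at a single point $\tau_*$. With $m_j$ from Lemma \ref{lem:gaps}(b), define $L_j$ by
\[
\tau_*(e^{L_j}\cos\phi_0)^{p-1}=m_j.
\]
The differences $L_{j+1}-L_j$ lie between two positive constants. If $\tau_*s^{p-1}$ is within a factor $e^{d/2}$ of some $m_j$, then every nonzero $\tau$ with $s^{p-1}\tau\in T$ has $|\log(\tau/\tau_*)|\ge d/2$. By \eqref{eq:scale}, there are therefore $c_1>0$ and $0<d_1<\pi/2-\phi_0$ such that
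\begin{equation}\label{eq:room}
\Delta(e^L\cos\phi)\cos^p\phi\ge c_1\quad\text{if }\min_j|L-L_j|\le d_1\text{ and }\big||\phi|-\phi_0\big|\le d_1.
\end{equation}

Let $\beta(L)=L-L_j$ on $[L_j,L_{j+1})$, and let $\beta=0$ to the left of $L_0$. This function is bounded, and its distributional derivative is
\[
\beta'=1_{(L_0,\infty)}-\sum_{j\ge1}(L_j-L_{j-1})\delta_{L_j}.
\]
Let $g_\eta$ be the centered Gaussian density with variance $\eta^2$. We fix $\eta$ so small that $g_\eta*\beta'\ge\frac12$ on the set
\[
Z=\{L\ge L_0:\ |L-L_j|\ge d_1\text{ for all }j\}.
\]
Define
\[
k(z)=\frac1{2\pi}\int_\R\frac{\xi\,e^{i\xi z-\eta^2\xi^2/2}}{\sinh(\phi_0\xi)}\,d\xi,\qquad h(z)=\int_\R k(z-L)\beta(L)\,dL.
\]
The function $k$ is entire, real on $\R$, and rapidly decreasing in each horizontal strip. So $h$ is real on $\R$, and $h$ and $h'$ are holomorphic and bounded for $|\im z|\le\pi/2$. Moreover,
\[
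\im k(L+i\phi_0)=\frac{k(L+i\phi_0)-k(L-i\phi_0)}{2i}=g_\eta'(L).
\]
Hence the function $B(L,\phi)=\re(e^{ip\phi}h(L+i\phi))$ is bounded and uniformly Lipschitz, and $B(L,\pm\phi_0)=-(g_\eta*\beta')(L)$. Choose a positive $d_2\le d_1$ such that
\begin{equation}\label{eq:B}
B(L,\phi)\le-\tfrac14\quad\text{if }L\in Z\text{ and }\big||\phi|-\phi_0\big|\le d_2.
\end{equation}

For small $\delta>0$, we put
\[
F(1/w)=\exp\big(-\alpha w^p+\delta w^ph(\log w)\big),\qquad D=E\cos^{2p}\phi_0-\delta^2.
\]
By \eqref{eq:polar},
\[
\frac{\Psi_D-\log|F|}{|w|^p}=P(\phi)+\Delta(e^L\cos\phi)\cos^p\phi-\delta B(L,\phi)-\delta^2\cos^{-p}\phi.
\]
We claim that this is nonnegative for $L\ge L_0$ when $\delta$ is small. If $||\phi|-\phi_0|>d_2$, then $P(\phi)\cos^p\phi$ is bounded below by a positive constant, by Lemma \ref{lem:trig} and because it has a positive limit at $\pm\pi/2$. This absorbs the last two terms. If $||\phi|-\phi_0|\le d_2$, the expression is at least $\delta/4-C\delta^2$ for $L\in Z$, by \eqref{eq:B}. For $L\notin Z$ it is at least $c_1-C\delta$, by \eqref{eq:room}. The claim follows.

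For $L\le L_0$, the function $F$ is bounded and $\Psi_D$ is bounded below. So $\log|F|\le\Psi_D+C$ throughout $\HH$. By Proposition \ref{prop:dict} and \eqref{eq:DE}, we get $\kappa_q(\Y)^p\le D/E<\cos^{2p}\phi_0$, as required.
\end{proof}

\section{The superlinear growth case $q>1$}

\subsection{Uniqueness along a sequence of lines}
The argument in \cite{H} integrates over all horizontal levels. We work on one level at a time, near the point where Young's inequality is tight.

\begin{proof}[Proof of Theorem \ref{thm:super}]
For $\kappa\ge1$, uniqueness fails by \eqref{eq:full}. Let $\kappa<1$. In view of \eqref{eq:back}, we may increase $\theta_1$ slightly and assume that $|f(x)|\le C\exp(\theta_1x^q)$.

We let $t\to+\infty$ in $T$, and define $X$, $\sigma_t$ and $S$ by
\[
t=(q\theta_1)^2X^{2q-1},\qquad\sigma_t=\sqrt{t/X}=q\theta_1X^{q-1},\qquad S=\sqrt{Xt}=\sigma_tX.
\]
Then $\sigma_t\to+\infty$ and $S/\sigma_t\to+\infty$, while $t$ and $X$ are constant multiples of powers of $\sigma_t$. Also,
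\[
\theta_1X^q+\theta_2t^{q''}=\Big(\frac1q+\frac{\kappa^{q''}}{q''}\Big)S,
\]
and the factor in parentheses is less than $2$. So there are $0<\epsilon<\frac12$ and $c>0$ such that
\begin{equation}\label{eq:small}
|u(x,-t)|\le Ce^{2\sqrt{xt}-cS},\qquad x\in I_t=[(1-\epsilon)X,(1+\epsilon)X].
\end{equation}
We take $\epsilon$ so small that also
\[
\mu=(1+\epsilon)^{-1/2}-(1+\epsilon)^{q-1}/q>0.
\]
For $x\in I_t$ and $0\le s\le x$, the concavity of the square root gives
\begin{equation}\label{eq:tangent}
2\sqrt{(x-s)t}+\theta_1s^q\le2\sqrt{xt}-s\sqrt{t/x}+\theta_1x^{q-1}s\le2\sqrt{xt}-\mu\sigma_ts.
\end{equation}

Fix $A>0$. Let $f_A=f1_{[0,A]}$ and $F_A=\Lop[f_A]$, and define $u_A$ by \eqref{eq:riemann} with $f_A$ in place of $f$. For all $x\ge0$,
\begin{equation}\label{eq:uA}
|u_A(x,-t)|\le C_A(1+t)e^{2\sqrt{xt}}.
\end{equation}
By \eqref{eq:tangent}, we have $|u-u_A|(x,-t)\le C(1+t)e^{2\sqrt{xt}-\mu A\sigma_t}$ on $I_t$ for large $t$. Together with \eqref{eq:small}, this gives
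\begin{equation}\label{eq:uA2}
|u_A(x,-t)|\le\exp\big(2\sqrt{xt}-(\mu A-o(1))\sigma_t\big),\qquad x\in I_t.
\end{equation}

Now let $\sigma_t\le\sigma\le(1+\epsilon/4)\sigma_t$. By \eqref{eq:evol},
\[
|F_A(\sigma)|\le\int_0^\infty|u_A(x,-t)|\,e^{-2\sqrt{xt}}\exp\big(-\sigma(\sqrt x-\sqrt t/\sigma)^2\big)\,dx.
\]
Here $\sqrt t/\sigma$ lies between $\sqrt X/(1+\epsilon/4)$ and $\sqrt X$. So for $x\notin I_t$ we have $(\sqrt x-\sqrt t/\sigma)^2\ge c_1(x+X)$, where $c_1>0$ depends only on $\epsilon$. Using \eqref{eq:uA} off $I_t$ and \eqref{eq:uA2} on $I_t$, we obtain
\[
\log|F_A(\sigma)|\le-(\mu A-o(1))\sigma_t,\qquad\sigma_t\le\sigma\le(1+\epsilon/4)\sigma_t.
\]

Let $\omega$ be the harmonic measure of the slit $[1,1+\epsilon/4]$ in its complement in $\HH$. By Hopf's lemma, $\omega(\zeta)\ge c_2\re\zeta$ near the origin, with $0<c_2<1$ depending only on $\epsilon$. Since $|F_A|\le\|f_A\|_1$ in $\HH$, the two-constants theorem gives
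\[
|F_A(\zeta)|\le\|f_A\|_1\exp\big(-(\mu A-o(1))\,\sigma_t\,\omega(\zeta/\sigma_t)\big).
\]
Letting $t\to+\infty$, we get $|F_A(\zeta)|\le\|f_A\|_1e^{-c_2\mu A\re\zeta}$ in $\HH$. By the Paley--Wiener theorem, $f=0$ on $[0,c_2\mu A]$. As $c_2$ and $\mu$ do not depend on $A$, we conclude that $f=0$, and hence $u=0$.
\end{proof}

\section{The critical growth case $q=\frac12$}

Here $p=1$ and $D=\theta^2/4$. We write $\theta=\pi\gamma$, so that $\sqrt D=\pi\gamma/2$. Functions of $\zeta$ are regarded as functions of $w=1/\zeta=e^{L+i\phi}\in\HH$, and $c$ stands for $\cos\phi$.

\subsection{A family of harmonic functions}

\begin{lem}\label{lem:U}
Let $h:\R\to\R$ have a locally Lipschitz derivative, with $|h''(L)|\le Ce^{|L|}$ almost everywhere. There is a harmonic function $U$ in $\HH$ with the following property. If $L$ and $m$ are such that $|h''(L+s)|\le me^{|s|}$ for almost all $s$, then
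\[
\Big|\frac{U(w)}{|w|}+h(L)\cos\phi-h'(L)\,\phi\sin\phi\Big|\le C_0m,
\]
where $C_0$ is an absolute constant.
\end{lem}

\begin{proof}
Put
\[
\mathcal H(z)=\pi^{-1/2}\int_\R e^{-(z-s)^2}h(s)\,ds,\qquad U(w)=-\re\big(w\,\mathcal H(\log w)\big).
\]
The Gaussian convolution reproduces affine functions. Subtracting from $h$ its tangent at $L$, we get for $|\phi|\le\pi/2$ that
\[
|\mathcal H(L+i\phi)-h(L)-i\phi h'(L)|\le\frac{m\,e^{\pi^2/4}}{2\sqrt\pi}\int_\R s^2e^{|s|-s^2}ds.
\]
It remains to multiply by $e^{i\phi}$ and take real parts.
\end{proof}

\subsection{Uniqueness}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:half}]
Suppose that $v=\log|F|\le\Psi_D$, with $F\not\equiv0$ holomorphic and $D=\pi^2\gamma^2/4$. By Proposition \ref{prop:dict}, it is enough to show that $\gamma[a]\le\gamma$. We solve a regularized barrier equation, and use the maximum principle to show that the solution continues for all time.

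\emph{Step 1: the equation.} Fix $0<\eta<\frac12$ and put $B=2(\gamma+2)^2/\eta$. Let $M$ be large, with $M^2\ge a(0)$, and put $\rho(L)=L+M$. Below, constants are independent of $M$. For $L\ge0$, define
\[
\tilde a(L)=\inf_{0\le L'\le L}\big(a(L')+B\rho(L)^2-B\rho(L')^2\big).
\]
Then $0\le\tilde a\le a$, and $\tilde a$ is locally Lipschitz with $0\le\tilde a'\le2B\rho$. We solve
\[
h'=2\gamma k,\qquad k=\sqrt{h-\tilde a+2\eta\rho^2},\qquad h(0)=M^2,
\]
up to the first time $N\in(0,+\infty]$ at which $k^2=\eta\rho^2$. Until then, $h$ increases and $\sqrt{h+2\eta\rho^2}$ has derivative at most $\gamma+\sqrt{2\eta}$. Therefore
\begin{equation}\label{eq:kbounds}
\sqrt\eta\,\rho\le k\le(\gamma+2)\rho,\qquad\tilde a\le(\gamma+2)^2\rho^2.
\end{equation}
Differentiating $k^2$, we find that $|k'|\le\gamma+(B+2\eta)/\sqrt\eta$, so $|h''|\le C$. Since $k(0)\ge\sqrt{2\eta}\,M$, it also follows that $N>1$ for large $M$.

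\emph{Step 2: $N=+\infty$ for large $M$.} Suppose that $N<+\infty$ for arbitrarily large $M$. Extend $h$ outside $[0,N]$ by its tangent lines, and take $U$ from Lemma \ref{lem:U}. For $L<0$, give $k$, $\rho$ and $\tilde a$ their values at $0$. Then for all $L\le N$,
\[
h'=2\gamma k,\qquad h-\tilde a\le k^2-2\eta\rho^2.
\]
With $L_+=\max\{L,0\}$, the definition of $a$ gives $\Lambda^*(s)\ge a(L_+)s-e^{L_+}\ge\tilde a(L)s-|w|-1$. By \eqref{eq:polar} and Lemma \ref{lem:U}, this yields
\begin{equation}\label{eq:compare}
\frac{U+1-v}{|w|}\ge(2\eta\rho^2-k^2)c-\frac Dc+2\gamma k\,\phi\sin\phi-C,\qquad L\le N.
\end{equation}
Consider the bounded domain
\[
\Omega=\{e^{L+i\phi}\in\HH:\ L<N,\ \cos\phi>\sqrt D/k(L)\}.
\]

On its sides, $c=\sqrt D/k$. There $k^2c+D/c=\pi\gamma k$, and $\phi\sin\phi\ge\pi/2-Cc$. By \eqref{eq:kbounds}, the right side of \eqref{eq:compare} is at least
\[
2\eta\rho^2c-C\ge\frac{2\eta\sqrt D}{\gamma+2}\,M-C,
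\]
which is positive for large $M$.

On the arc $L=N$, the right side of \eqref{eq:compare} equals
\[
(k^2c-D/c)+2\gamma k\,\phi\sin\phi-C.
\]
The first two terms are nonnegative. For large $M$, the first exceeds $C$ if $|\phi|\le\pi/4$, and the second exceeds $C$ otherwise.

Finally, $U\to0$ and $\limsup v\le0$ as $w\to0$ in $\Omega$. The maximum principle now gives $v\le U+1$ in $\Omega$. On the segment $1\le w\le e$, it follows that $v\le C-M^2$. Letting $M\to+\infty$, we get $F\equiv0$, a contradiction.

\emph{Step 3: the barrier.} Fix $M$ with $N=+\infty$. The function $h_1=h+2\eta\rho^2$ satisfies $h_1-\tilde a=k^2$ and
\[
h_1'=2\gamma k+4\eta\rho\le2(\gamma+2\sqrt\eta)\sqrt{h_1-\tilde a}.
\]
In the infimum defining $\tilde a(L)$, the points with $\rho(L')<(1-\eta)\rho(L)$ give values above $B\eta\rho(L)^2=2(\gamma+2)^2\rho(L)^2$. By \eqref{eq:kbounds}, they can be discarded. Since $a$ is nondecreasing, we get
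\[
\tilde a(L)\ge a(L_*)\quad\text{whenever }L_*\ge0\text{ and }L_*+M=(1-\eta)(L+M).
\]
As a function of $L_*$, then, $h_1(L)$ is a barrier for $a$ with constant $(\gamma+2\sqrt\eta)/(1-\eta)$. We let $\eta\to0$.
\end{proof}

\subsection{Counterexamples}
We first regularize a given barrier.

\begin{lem}\label{lem:reg}
Let $\gamma>\gamma[a]$. Then $a(L)=O(L^2)$ as $L\to+\infty$. Moreover, there are $\eta>0$ and $h:\R\to\R$ with Lipschitz derivative such that, with $a_\eta(L)=a((1+\eta)L)$,
\[
h-a_\eta\ge\eta^2L^2,\qquad0\le h'\le2\gamma\sqrt{h-a_\eta},\qquad L\ge1.
\]
\end{lem}

\begin{proof}
Let $h_0$ be a $\gamma_0$-barrier with $\gamma_0<\gamma$. Its running maximum is again a $\gamma_0$-barrier, so we may assume that $h_0'\ge0$. Since $(\sqrt{h_0+1})'\le\gamma_0$, we have $a\le h_0=O(1+L^2)$ and $h_0'=O(1+L)$.

Choose $\eta$ with $(1+2\eta)\gamma_0+\eta\le\gamma$. Let $\chi$ be a smooth probability density supported in $[1+\eta,1+2\eta]$, and put
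\[
h(L)=\eta^2L^2+\int h_0(\lambda L)\chi(\lambda)\,d\lambda,\qquad L\ge1.
\]
Then $h-a_\eta\ge\eta^2L^2$. By the concavity of the square root,
\[
0\le h'\le2\eta^2L+2(1+2\eta)\gamma_0\sqrt{h-a_\eta}\le2\gamma\sqrt{h-a_\eta}.
\]
Differentiating the formula $h'(L)=2\eta^2L+L^{-2}\int s\,h_0'(s)\chi(s/L)\,ds$ shows that $h''$ is bounded. For $L<1$, we extend $h$ by its tangent line.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:half}]
Let $\gamma[a]<\gamma<\gamma_1$ and $D=\pi^2\gamma_1^2/4$. Take $h$ from Lemma \ref{lem:reg} and $U$ from Lemma \ref{lem:U}.

For large $L$ and $s\le e^L$, we have $\Lambda^*(s)\le a_\eta(L)s$. Indeed, let $t>a_\eta(L)$ and $\Lambda(t)<+\infty$. Then $\Lambda(t)=e^{L'}$ with $L'>(1+\eta)L$, and
\[
ts\le a(L')e^{L'/(1+\eta)}\le e^{L'}
\]
because $a$ grows at most quadratically. Such $t$ therefore contribute nothing to $\Lambda^*(s)$.

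By the inequality of the arithmetic and geometric means, it follows that for large $L$,
\[
\frac{\Psi_D-U}{|w|}\ge\frac Dc+(h-a_\eta)c-\frac\pi2h'-C\ge\pi(\gamma_1-\gamma)\sqrt{h-a_\eta}-C\ge0.
\]
For bounded $w$, the function $U$ is bounded and $\Psi_D$ is bounded below. So $\Psi_D$ has a harmonic minorant, and Proposition \ref{prop:dict} gives $\Theta_{1/2}(\Lambda)\le\pi\gamma_1$.
\end{proof}

\subsection{The threshold of a set of lines}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
The majorant corresponding to \eqref{eq:critical} has $a(L)=a_\Y(L/\theta_2)$, so that $\gamma[a]=\gamma(\Y)/\theta_2$. The first assertion thus follows from Theorem \ref{thm:half}. For the rest, we write $a=a_\Y$. A barrier defined on $[L_0,+\infty)$ extends to $\R_{\ge0}$ by a constant, so only large $L$ matter.

(a) A $\gamma$-barrier has $\sqrt{h(L)}\le\gamma L+C$, and $h(\sqrt t)\ge t$ for $t\in T$. Hence $\gamma(\Y)\ge1$. As $2L^2$ is a $2$-barrier, $\gamma(\Y)\le2$.

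Put $H(\ell)=e^{-2\ell}h(e^\ell)$ and $A(\ell)=e^{-2\ell}a(e^\ell)\le1$. The barrier conditions become
\begin{equation}\label{eq:H}
H\ge A,\qquad H'\le2\gamma\sqrt{H-A}-2H.
\end{equation}
They imply that $H'\le\gamma^2/2-2A$, and $H$ is bounded for $\ell\ge0$. If $\Y$ is not porous, Lemma \ref{lem:gaps}(a) gives intervals of length $\frac12\log(1/\epsilon_n)$, tending to infinity, on which $A\ge1-\epsilon_n$. Integration over them gives $\gamma\ge2$.

If $\Y$ is porous, put $\ell_j=\frac12\log m_j$. By Lemma \ref{lem:gaps}(b), we have $A\le e^{-d}$ on the disjoint intervals $I_j=[\ell_j,\ell_j+d/4]$. Let $\beta$ be continuous on $[\ell_0,+\infty)$, with $\beta(\ell_j)=0$, affine on each $I_j$, and of slope $1$ elsewhere. Then $\beta$ and $\beta'$ are bounded. Take $H=2-\delta\beta$ and $\gamma=2-\delta^2$.

Off the intervals $I_j$, we have $H'=-\delta$, while the right side of the differential inequality in \eqref{eq:H} is at least
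\[
2\gamma\sqrt{1-\delta\beta}-4+2\delta\beta=O(\delta^2).
\]
On $I_j$, we have $H'=O(\delta)$, while the right side is at least $4\sqrt{2-e^{-d}}-4-O(\delta)$. So \eqref{eq:H} holds for small $\delta>0$, and $\gamma(\Y)<2$.

(b) Put $L_n=\sqrt{t_n}$ and $\mu_n=L_{n+1}/L_n$, so that $\mu_n\to\mu=\sqrt\lambda$. On $[L_n,L_{n+1})$, the barrier condition says that $\sqrt{h-t_n}$ has slope at most $\gamma$. Write $h(L_n)=t_n(1+x_n^2)$. A $\gamma$-barrier then exists if and only if there are $x_n\ge0$ with
\begin{equation}\label{eq:rec}
\sqrt{\mu_n^2x_{n+1}^2+\mu_n^2-1}\le x_n+\gamma(\mu_n-1)
\end{equation}
for all large $n$. For the sufficiency, take $\sqrt{h-t_n}$ affine on each interval.

By the Cauchy--Schwarz inequality with the unit vector $(\mu_n^{-1},(1-\mu_n^{-2})^{1/2})$, the left side of \eqref{eq:rec} is at least $x_{n+1}+\mu_n-\mu_n^{-1}$. Hence
\[
x_{n+1}-x_n\le(\mu_n-1)(\gamma-1-\mu_n^{-1}).
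\]
Since $\sum(\mu_n-1)=+\infty$ and $x_n\ge0$, this forces $\gamma\ge1+1/\mu$.

Conversely, take $x_n=x=1/\mu$ for all $n$. Then \eqref{eq:rec} reads
\[
\gamma\ge\frac{(\mu_n+1)(1+x^2)}{\sqrt{\mu_n^2(1+x^2)-1}+x}.
\]
The right side tends to $1+1/\mu$, also when $\mu=+\infty$.
\end{proof}

\subsection{The approach to the critical exponent}

\begin{proof}[Proof of Proposition \ref{prop:limit}]
We return to the setting of Section 3, with $\theta_2=1$ and $p=1+\epsilon$, where $0<\epsilon<1$. Fix $1<\gamma<\gamma_1$, and take $h$ and $\eta$ from Lemma \ref{lem:reg} for $a=a_\Y$. Put $X=e^{\epsilon L/2}$, and let $U$ be given by Lemma \ref{lem:U} for the function $L\mapsto h(X)$. For $L\ge0$ we may use $m=C\epsilon^2X^2$ in that lemma, with $C$ independent of $\epsilon$.

If $s\le e^L$ and $ts>t^{q''}$, then $t<X^2$. Hence $\Lambda^*(s)\le a_\eta(X)s$. Put $\sqrt D=\pi\epsilon\gamma_1/4$. Since $|w|^p=|w|X^2$ and $c^{-p}\ge1/c$, we find for $L\ge0$ that
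\begin{align*}
\frac{\Psi_D-U}{|w|}&\ge\frac{DX^2}c+\big(h(X)-a_\eta(X)\big)c-\frac{\pi\epsilon}4Xh'(X)-C\epsilon^2X^2\\
&\ge\Big(\frac\pi2(\gamma_1-\gamma)\eta-C\epsilon\Big)\epsilon X^2.
\end{align*}
This is nonnegative for small $\epsilon$. For $L\le0$, the function $U$ is bounded and $\Psi_D$ is bounded below. By Proposition \ref{prop:dict},
\[
\kappa_q(\Y)\le(pD)^{1/p}(q'')^{1/q''}=(1+o(1))\frac{\pi^2\epsilon^2\gamma_1^2}{16}=(\gamma_1^2+o(1))\sin^2\frac\pi{4q''}
\]
as $\epsilon\to0$. We let $\gamma_1\downarrow1$ and combine this with the lower bound of Theorem \ref{thm:skew}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BEH} A. Borichev, O. El-Fallah and A. Hanine, \emph{Cyclicity in weighted Bergman type spaces}, arXiv:1304.0994.

\bibitem{BS} S. Bu and W. Schachermayer, \emph{Approximation of Jensen measures by image measures under holomorphic functions and applications}, Trans. Amer. Math. Soc. 331 (1992), 585--608.

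\bibitem{H} H. Hedenmalm, \emph{Liouville phenomenon for the Klein-Gordon equation in $1+1$ dimensions}, arXiv:2603.03868.

\bibitem{Ho} L. H\"ormander, \emph{An introduction to complex analysis in several variables}, 3rd ed., North-Holland, 1990.

\bibitem{Kh} B. N. Khabibullin, \emph{Dual approach to certain questions for weighted spaces of holomorphic functions}, arXiv:math/0502435.

\bibitem{KRK} B. N. Khabibullin, A. P. Rozit and E. B. Khabibullina, \emph{Order version of the Hahn-Banach theorem, and envelopes. II. Applications to the function theory}, arXiv:1812.11058.

\bibitem{K} P. Koosis, \emph{La plus petite majorante surharmonique et son rapport avec l'existence des fonctions enti\`eres de type exponentiel jouant le r\^ole de multiplicateurs}, Ann. Inst. Fourier 33 (1983), 67--107.

\bibitem{L} T. K. Lysen, \emph{A discrete Hardy uncertainty principle}, arXiv:2605.03679.

\bibitem{N} L. Neyt, \emph{Optimal Beurling--H\"ormander-type uncertainty principles and nontriviality of Gelfand-Shilov spaces}, arXiv:2611.26041.

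\bibitem{Pi} S. K. Pichorides, \emph{On the best values of the constants in the theorems of M. Riesz, Zygmund and Kolmogorov}, Studia Math. 44 (1972), 165--179.

\bibitem{P} E. A. Poletsky, \emph{Plurisubharmonic functions as solutions of variational problems}, Proc. Sympos. Pure Math. 52, Part 1 (1991), 163--171.

\bibitem{U} P. Ullrich, \emph{Uniqueness in the characteristic Cauchy problem of the Klein-Gordon equation and tame restrictions of generalized functions}, arXiv:math-ph/0408022.

\end{thebibliography}

\end{document}
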